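\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\br}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Vol}{Vol}

\title{On the Gap Between the Dimensions of\\ Random Vietoris--Rips and \v Cech Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimensions of the random Vietoris--Rips and \v Cech complexes in $\R^d$ are one less than the clique number of the random geometric graph and a scan statistic, respectively. They are known to agree to first order. We determine the asymptotics of their difference, with a limiting constant, for every $d\ge2$ in the sparse, logarithmic and dense regimes. In the dense regime, with mean degree of order $\rho$, the difference has order $\rho^{(d-1)/(d+1)}$ if $d\ge3$. In the plane there is an extra logarithmic factor, which changes form when $\rho$ passes the cube of the logarithm of the number of points. As a consequence, we obtain the second-order term of the clique number.
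\end{abstract}

\section{Introduction}

The clique number is one of the basic extreme values of a random geometric graph. Its first-order behaviour is known at all densities from the work of Penrose \cite{PenroseBook} and of McDiarmid and M\"uller \cite{MM11}. In sparse graphs it is concentrated on two consecutive values \cite{P02,M08}. Nagy \cite{Nagy} recently studied it as the dimension of the Vietoris--Rips complex, together with the dimension of the \v Cech complex, which is a scan statistic. That paper gives moment asymptotics and large deviation principles in $\R^d$, and a Gumbel law with explicit centring on the line, where the two complexes coincide.

The first-order formulas are the same for both complexes, because the ball has the largest volume among sets of given diameter. Finer results exist for scan statistics \cite{Alm,Chan}, where the maximum runs over the translates of one set. The clique number, however, is a maximum over an infinite-dimensional family of shapes. To locate it more precisely, one has to know how much the freedom to change shape is worth. This paper answers that question.

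We now introduce the model. Let $W\subset\R^d$ be a convex body of unit volume, let $\eta_t$ be a Poisson point process on $W$ with intensity $t$, and let $r_t\to0$. The faces of the \textit{Vietoris--Rips complex} are the subsets of $\eta_t$ of diameter at most $r_t$. The faces of the \textit{\v Cech complex} are the subsets contained in a ball of radius $r_t/2$. We denote the dimensions of the complexes by $D_t^\cV\ge D_t^\cC$, so that $D_t^\cV+1$ is the clique number. Write $\kappa_d$ for the volume of the unit ball $B^d$, and put $\rho_t=tr_t^d$ and $\mu_t=\kappa_d2^{-d}\rho_t$. With $H(x)=1+x\ln x-x$, define $k_t>\mu_t$ and $\theta_t$ by
\begin{equation}\label{eq:k}
\mu_tH(k_t/\mu_t)=\ln(r_t^{-d}),\qquad \theta_t=\ln(k_t/\mu_t).
\end{equation}
We assume that $\rho_tt^\alpha\to\infty$ for all $\alpha>0$. This is the range in which the dimensions diverge, and both are then asymptotic to $k_t$ \cite{Nagy}.

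Two kinds of constants appear in the results. For $R>0$, let $Q_R=[0,R]^{d-1}$, let $s(x)$ be the distance from $x\in\R^{d-1}$ to the complement of $Q_R$, and put
\[T_R=\{(x,a):x\in Q_R,\ -R^2\le a\le s(x)^2/4\}.\]
Take two independent unit intensity Poisson processes on $T_R$, called \textit{upper} and \textit{lower}. An upper point $(x,a)$ and a lower point $(y,a')$ are \textit{in conflict} if $a+a'>\|x-y\|^2/4$. Let $\tau$ be the least number of points whose removal leaves no conflict. For $q\in[0,1]$ set
\begin{equation}\label{eq:gamma}
F_q(R)=\frac12\int_{Q_R}s^2+\frac{\ln\EE q^\tau}{1-q},\qquad
\gamma_d(q)=\sup_{R>0}\frac{F_q(R)}{R^{d-1}},\qquad
c_d(q)=\frac d2\,\kappa_d^{\frac2{d+1}}\gamma_d(q).
\end{equation}
The second term of $F_q$ is read as $\ln\PP(\tau=0)$ for $q=0$ and as $-\EE\tau$ for $q=1$.

Next, for independent two-sided Brownian motions $W_i$, let
\[M_N=\max\Big\{\sum_{i=1}^{N-1}W_i(y_i)-\frac12\sum_{i=1}^N(y_i-y_{i-1})^2:\ y_i\in\R,\ y_0=y_N=0\Big\}.\]
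Otto, Palmieri and Wagner \cite{OPW} proved that there is a constant $a_*\in(0,\infty)$ such that
\begin{equation}\label{eq:OPW}
M_N/(N\ln N)\to a_*\quad\text{in probability, as $N\to\infty$ through powers of two.}
\end{equation}

Our main results are as follows. We write $X_t=(1+o(1))\Gamma_t+O(1)$ \textit{in probability} if there is a constant $C$ such that $\PP(|X_t-\Gamma_t|\le\eps\Gamma_t+C)\to1$ for every $\eps>0$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $r_t\to0$, and $\rho_tt^\alpha\to\infty$ for all $\alpha>0$. Then
\[D_t^\cV-D_t^\cC=(1+o(1))\Gamma_t+O(1)\quad\text{in probability}\]
in each of the following cases, and all the constants that occur are positive and finite.
\begin{enumerate}[label=\roman*)]
\item If $\rho_t/\ln t\to0$, then
\[\Gamma_t=c_d(0)\,\frac{k_t^{(d-1)/(d+1)}}{\ln(\ln(t)/\rho_t)}.\]
\item If $\rho_t/\ln t\to B\in(0,\infty)$, and $\beta>1$ solves $H(\beta)=(B\kappa_d2^{-d})^{-1}$, then
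\[\Gamma_t=c_d(1/\beta)\,\frac{1-1/\beta}{\ln\beta}\,(\beta\mu_t)^{(d-1)/(d+1)}.\]
\item If $\rho_t/\ln t\to\infty$ and $d\ge3$, then
\[\Gamma_t=c_d(1)\,\mu_t^{(d-1)/(d+1)}.\]
\item If $\rho_t/\ln t\to\infty$ and $d=2$, then
\[\Gamma_t=(2\pi^2)^{1/3}a_*\,\mu_t^{1/3}\,\min\Big\{\frac12\ln\frac{\rho_t}{\ln t},\ \frac13\ln\rho_t\Big\}.\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:location}
In the setting of Theorem~\ref{thm:main}, assume that $d\ge3$, or that $d=2$ and $\rho_t=o((\ln t)^3)$. Then
\[D_t^\cV-k_t=(1+o(1))\Gamma_t+O(1)\quad\text{in probability.}\]
\end{theorem}

In case i), this gives the second-order position of the two values on which the clique number concentrates. In the dense regime, $k_t-\mu_t\sim(2\mu_t\ln r_t^{-d})^{1/2}$ is the gain from choosing the best location, and $\Gamma_t$ is the gain from choosing the best shape. If $d\ge4$ and $\rho_t/(\ln t)^{(d+1)/(d-3)}\to\infty$, the shape matters more, and
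\[D_t^\cV-\mu_t\sim c_d(1)\mu_t^{(d-1)/(d+1)}\quad\text{in probability.}\]
One can also compare the gap with $1/\theta_t$, which for $d=1$ is the scale of the Gumbel law in \cite{Nagy}. In the dense regime, the gap is $o(1/\theta_t)$ exactly when $d=2$ and $\rho_t/((\ln t)^3(\ln\ln t)^6)\to\infty$. For $d\ge3$, the two complexes therefore never have a common centring on this scale.

Let us explain the orders of magnitude. Rescale the best ball to radius one, and suppose that it contains about $n^{d+1}$ points. A cap of width $1/n$ and height $1/n^2$ then contains about one point. Hence there are about $n^{d-1}$ places where a small wrinkle gains more points than it loses on the opposite side. These wrinkles are described by \eqref{eq:gamma}. Wrinkles that are $R$ times wider should gain about $R^{-2(d-2)/3}n^{d-1}$ points in total. For $d\ge3$ the smallest scale dominates, whereas in the plane every dyadic scale contributes equally. The useful scales end at $R\approx\min\{n,1/\theta_t\}$, since wider wrinkles lose too much of the excess density inside the ball. This causes the transition at $\rho_t\approx(\ln t)^3$.

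The exponent $(d-1)/(d+1)$ is familiar from random polytopes and from empirical processes indexed by convex sets \cite{Dudley}. In the plane it also appears in Yamaji's bounds on the number of maximal cliques \cite{Yamaji}. The logarithm in iv) has the same origin as the one in the matching theorem of Leighton and Shor \cite{LS}. Cheng, Otto, Palmieri and Wachtel \cite{COPW} have used strong approximation to pass from that matching problem to curves in a Brownian potential, and we use the same tool in the plane. The main step in cases i)--iii) is Lemma~\ref{lemma:thin}. It shows that a shape gains nothing by drifting away from the sphere on larger scales. Its proof follows the general scheme of variational homogenisation \cite{DM,AKM}.

We do not know closed forms for the constants, and we do not determine the fluctuations of the gap around $\Gamma_t$. For other smooth norms, we expect the constants in i)--iii) to be proportional to the affine surface area of the unit ball, normalised to have volume $\kappa_d$.

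The paper is organised as follows. Section~\ref{sec:prelim} collects the geometric and probabilistic tools. Section~\ref{sec:cell} relates cliques to the model in \eqref{eq:gamma}. Cases i) and ii) are proved in Section~\ref{sec:sparse}, and the dense regime is treated in Section~\ref{sec:dense}.

\section{Preliminaries}\label{sec:prelim}

We mostly omit the index $t$. The symbols $\lesssim,\gtrsim,\approx$ denote relations up to constant factors, $c$ and $C$ are positive constants, and \textit{whp} means with probability tending to one. Write $N^\cV=D_t^\cV+1$ and $N^\cC=D_t^\cC+1$.

We rescale space by $2/r$ and call the resulting process $\xi$. It has intensity $\mu/\kappa_d$, and the distance threshold is $2$. Put
\[(\lambda,q)=(k/\kappa_d,\ e^{-\theta})\ \text{ in cases i), ii)},\qquad(\lambda,q)=(\mu/\kappa_d,\ 1)\ \text{ in cases iii), iv)}.\]
Thus $\xi$ has intensity $q\lambda$, where $\lambda\to\infty$ and $q\to q_*\in\{0,1/\beta,1\}$. Further, let
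\[m=d-1,\qquad n=\lambda^{1/(d+1)},\qquad v=\tfrac12d\kappa_d\,n^m.\]
Then $v$ is the area of a hemisphere of radius $n$, and $\gamma_d(q_*)v=c_d(q_*)(\kappa_d\lambda)^{(d-1)/(d+1)}$.

By \eqref{eq:k}, we have $r^d=\exp(k-\mu-\theta k)$. Let $\PP_\theta$ be the law under which the intensity of $\xi$ is multiplied by $e^\theta$ inside $B^d$. For every event $E$,
\begin{equation}\label{eq:tilt}
\PP(E)=r^d\,\EE_\theta\big[e^{\theta(k-\xi(B^d))};E\big].
\end{equation}

\begin{lemma}\label{lemma:boundary}
Whp, each of $N^\cV$ and $N^\cC$ is attained by a set of points at distance at least $10$ from the boundary of $(2/r)W$.
\end{lemma}
\begin{proof}
The boundary of $W$ is locally a Lipschitz graph. So the boundary layer of width $20$ in $(2/r)W$ is a union of boundedly many overlapping pieces with two properties. Every subset of the layer with diameter at most $2$ lies in one piece. Every piece has $J\to\infty$ disjoint translates inside $(2/r)W$ and outside the layer. By exchangeability, the maximum in a piece strictly exceeds the maxima in all of its translates with probability at most $1/(J+1)$.
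\end{proof}

We may therefore treat $\xi$ as stationary in all local estimates.

Every set of diameter at most $2$ lies in a convex body of constant width $2$; see \cite{Schneider} for the convex geometry used here. Let $\cK$ be the family of those bodies of constant width $2$ whose Steiner point has norm at most $1/\lambda$. Every clique lies in a set $z+K$, where $K\in\cK$ and $z$ is one of $O(\lambda^dr^{-d})$ \textit{grid points} from $(\lambda\sqrt d)^{-1}\mathbb Z^d$.

For $K\in\cK$, let $1+g_K$ be its radial function on the unit sphere $S^m$. Its \textit{deficit} $\delta(K)=\kappa_d-\Vol(K)$ is nonnegative by the isodiametric inequality. A \textit{class} is a subfamily of $\cK$ that is closed in the Hausdorff metric. It is \textit{$b$-thin} if $\|g_K-g_{K'}\|_\infty\le b/n^2$ for all of its members $K,K'$. We cover $\cK$ by the $O(\ln n)$ classes
\[\cK_A=\{K\in\cK:A-1\le n^2\delta(K)\le2A\},\qquad A=1,2,4,\ldots\]
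Note that $\lambda\delta(K)\ge(A-1)n^m$ on $\cK_A$.

\begin{lemma}\label{lemma:geometry}
The functions $g_K$, $K\in\cK$, are uniformly bounded and uniformly Lipschitz. Moreover:
\begin{enumerate}[label=\alph*)]
\item For $K\in\cK_A$, we have $\|g_K\|_2+\|\nabla g_K\|_2\lesssim\sqrt A/n$. In particular, $\lambda\Vol(K\triangle B^d)\lesssim\sqrt A\,n^{m+1}$.
\item For $1\le b\le n^2$, the family $\cK$ is covered by $\exp(Cb^{-m/2}n^m)$ classes that are $b$-thin.
\item For $1\le h\le n$, the class $\cK_A$ is covered by $\exp(Ch^{-m}n^m)$ classes, in each of which $\lambda\Vol(K\triangle K')\lesssim h\sqrt A\,n^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Steiner point is continuous and lies in the interior of the body. By compactness, all $K\in\cK$ contain a fixed ball around the origin. This gives the first assertion, and shows that $\|g_K-g_{K'}\|_\infty$ is comparable to the Hausdorff distance.

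For a), we may assume that $\delta=\delta(K)$ is small. As in \cite{MPP}, Cauchy's projection formula and the isodiametric inequality bound the surface area of $K$ by $d\kappa_d$. So the isoperimetric deficit of $K$ is $O(\delta)$. Fuglede \cite{Fuglede} proved that, for a convex body with volume $\kappa_d$, barycentre $0$ and small isoperimetric deficit, $\|g\|_2^2+\|\nabla g\|_2^2$ is at most a constant times that deficit. Hence $\|g\|_2+\|\nabla g\|_2\lesssim\sqrt\delta$ when the barycentre is the origin.

With this origin, the support function $1+f$ satisfies $f\ge g$ and $\int f=0$. So $\|f\|_1\le2\|g\|_1$, and the Steiner point is within $O(\sqrt\delta)$ of the barycentre. Finally, $\|g\|_2+\|\nabla g\|_2$ is comparable to the $L^2(\partial K)$-norm of $x-\nu(x)$, where $\nu$ is the outer normal. This norm changes by $O(\|z\|)$ when the origin is moved by $z$, which proves a).

Part b) is Bronshtein's theorem \cite{Bronshtein}: the convex subsets of a ball have Hausdorff $\eps$-entropy $O(\eps^{-m/2})$. Part c) follows from a), because the unit ball of the Sobolev space $H^1(S^m)$ has $\eps$-entropy $O(\eps^{-m})$ in $L^2$ \cite{BS}.
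\end{proof}

We turn to concentration. Suppose that $X_1,\ldots,X_N$ are compensated Poisson integrals of functions bounded by $1$, each with variance at most $V$. Bernstein's inequality gives
\begin{equation}\label{eq:max}
\EE\max_i|X_i|\lesssim\sqrt{V\ln(2N)}+\ln(2N).
\end{equation}
For a compact family $\cF$ of convex bodies, write $Z_\cF=\max_{K\in\cF}\xi(K)$. We use two inequalities of Reynaud-Bouret \cite{RB}. The first is
\begin{equation}\label{eq:subPoisson}
\EE e^{\theta Z_\cF}\le\exp\big((e^\theta-1)\EE Z_\cF\big),\qquad\theta\ge0.
\end{equation}
The second is the Poisson form of Talagrand's inequality. If $X$ is a supremum of compensated integrals of functions $|f|\le1$, and $\EE\sup_f\int f^2\,d\xi\le V$, then
\[\PP(X\ge\EE X+y)\le C\exp(-c\min\{y^2/V,y\}),\qquad y\ge0.\]
Both are stated for countable families. They extend to our setting by approximation with finite families of slightly enlarged bodies.

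\begin{lemma}\label{lemma:conc}
Let $q=1$, $K_0\in\cK$ and $V\ge n^m$. Let $\cF$ be a class with $\lambda\Vol(K\triangle K_0)\le V$ for all $K\in\cF$. Then $Y=Z_\cF-\xi(K_0)$ satisfies
\[\PP(Y\ge\EE Y+y)\le C\lambda\exp(-c\min\{y^2/V,y\}),\qquad y\ge0.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:geometry}b), every set $K\triangle K_0$ lies in one of $\exp(Cn^m)$ sets of mean count $O(V)$. So $\EE\sup_K\xi(K\triangle K_0)\lesssim V$ by \eqref{eq:max}. Now split $\cF$ into $O(\lambda)$ classes on which $\lambda\Vol(K)$ varies by at most $1$, and apply Talagrand's inequality to each.
\end{proof}

The last lemma of this section is a standard estimate for the scan statistic. Put $\ell=\min\{k,\ln r^{-d}\}\to\infty$. In cases i) and ii), we have $\ell\approx k$ and $\theta\gtrsim1$. In the dense regime, $\ell=\ln r^{-d}$ and $\theta^2\sim2\ell/\mu\to0$.

\begin{lemma}\label{lemma:scan}
Whp, $k-\theta^{-1}\ln\ell-1\le N^\cC\le k+(d+1)\theta^{-1}\ln\ell$.
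\end{lemma}
\begin{proof}
Let $j=\lfloor k-\theta^{-1}\ln\ell\rfloor$, so that $k-j=o(\sqrt k)$. By \eqref{eq:tilt} and Stirling's formula,
\[\PP(\xi(B^d)\ge j)\gtrsim r^d\ell\,\PP\big(j\le\Po(k)\le j+1/\theta\big)\gtrsim r^d\sqrt\ell.\]
The window contains $\Theta(r^{-d})$ disjoint unit balls, and the lower bound follows.

Let $\cF$ consist of the unit balls with centres in a cube of side $1/\ell$. We claim that $(e^\theta-1)\EE Z_\cF\le k-\mu+O(1)$. In cases i) and ii), this holds because the union of the balls has mean count $\mu(1+O(1/\ell))$. In the dense regime, approximate the centre on dyadic grids down to mesh $1/\mu$, and bound the remainder by the count in an annulus. Step $i$ involves $O(2^{di})$ increments of variance $O(2^{-i}\mu/\ell)$. So \eqref{eq:max} gives $\EE Z_\cF\le\mu+C\sqrt{\mu/\ell}$, as required. Now \eqref{eq:subPoisson} and a union bound yield $\PP(N^\cC\ge k+y)\lesssim\ell^de^{-\theta y}$.
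\end{proof}

Under the assumptions of Theorem~\ref{thm:location}, we have $\theta^{-1}\ln\ell=o(\Gamma_t)$. Thus Theorem~\ref{thm:location} follows from Theorem~\ref{thm:main} and Lemma~\ref{lemma:scan}.

\section{Reduction to the local model}\label{sec:cell}

For a functional $Z$ of $\xi$, define
\[\br Z=\frac{\ln\EE q^{-Z}}{1-q}\quad\text{if }q<1,\qquad\br Z=\EE Z\quad\text{if }q=1.\]
This operation is monotone and additive over independent variables, and $\br{\xi(S)}=\lambda\Vol(S)$. For $q<1$ we also have
\begin{equation}\label{eq:union}
\br{\max_{i\le N}Z_i}\le\max_{i\le N}\br{Z_i}+\frac{\ln N}{1-q}.
\end{equation}

In the local model, let $\alpha$ be the largest size of a conflict-free set, so that $\alpha+\tau$ is the total number of points. If both processes have intensity $q$, a change of measure to intensity $1$ gives
\begin{equation}\label{eq:alpha}
\br\alpha=2\Vol(T_R)+\frac{\ln\EE q^\tau}{1-q}=2R^{m+2}+F_q(R).
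\end{equation}
Here $2R^{m+2}$ is the total volume below height $0$. For fixed $R$, the middle expression is continuous in $q$, including at $q=0$. The same formula shows that $\br\alpha$ changes by $o(1)$ if the intensity, the region and the conflict threshold are perturbed by factors $1+o(1)$.

The number $N_+$ of points of positive height has mean $\frac12\int s^2$ at intensity $1$. We have $\tau\le N_+$ and $\PP(\tau=0<N_+)>0$. Hence $F_q(R)>0$, and so $\gamma_d(q)>0$ for all $q\in[0,1]$.

\subsection{Construction of large cliques}\label{sec:construction}

Fix $R$. All but $o(1)$ of an open hemisphere can be covered by $(1+o(1))v/R^m$ disjoint \textit{cells}. Each cell is the image of $Q_R$ under a map $u$ that multiplies distances by $(1+o(1))/n$. To obtain them, project cubical grids from tangent planes onto patches of diameter $n^{-1/2}$. For $d=2$ we take arcs, and may then allow any $R=o(n)$.

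Over a cell, we identify the upper point $(x,a)$ with $(1+a/n^2)u(x)$, and the lower point $(y,a')$ with $-(1+a'/n^2)u(y)$. At heights $o(n^2)$, the process $\xi$ has intensity $(1+o(1))q$ in these coordinates. For unit vectors $u,u'$ we have $\|\varrho u+\varrho'u'\|^2=(\varrho+\varrho')^2-\varrho\varrho'\|u-u'\|^2$. With $\varrho=1+a/n^2$ and $\varrho'=1+a'/n^2$, the points $\varrho u$ and $-\varrho'u'$ are therefore within distance $2$ if and only if
\begin{equation}\label{eq:conflict}
a+a'\le\frac{\varrho\varrho'}{\varrho+\varrho'+2}\,n^2\|u-u'\|^2.
\end{equation}
Over one cell and at heights $o(n^2)$, the right-hand side is $(1+o(1))\|x-y\|^2/4$.

Let $h_0\le R^2$; for fixed $R$ we always take $h_0=R^2$. Let $\eps_t\to0$ sufficiently slowly. Over each cell, consider the upper and lower copies of
\[\{(x,a)\in T_R:|a|\le h_0,\ a\le(1-\eps_t)s(x)^2/4\}.\]
Let $\alpha_i$ be the size of a largest clique in the two copies over the $i$-th cell. Let $B_0$ be the part of $B^d$ outside all copies. Then $\xi$ has a clique of size
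\begin{equation}\label{eq:Z}
Z=\xi(B_0)+\sum_i\alpha_i.
\end{equation}

Indeed, suppose that two selected points violate \eqref{eq:conflict}. Their heights have positive sum, so both lie in $[-h_0,h_0]$. They cannot be an upper and a lower point of the same cell. Hence $n\|u-u'\|\ge(1-o(1))(s+s')$, where $s,s'$ are the values of $s(\cdot)$ at the two points, read as $0$ outside the cells and their antipodes. Since $a+a'\le(1-\eps_t)(s^2+s'^2)/4$, condition \eqref{eq:conflict} holds after all.

\subsection{The bound for thin classes}

The next lemma shows that this construction is asymptotically as good as any thin class. The difficulty is that the bodies in the class may be at an unbounded height above the sphere, in the units of the local model.

\begin{lemma}\label{lemma:thin}
Fix $A,b\ge1$. Uniformly over all $b$-thin classes $\cF\subset\cK_A$,
\[\br{Z_\cF}\le\lambda\kappa_d+(\gamma_d(q_*)+o(1))v.\]
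\end{lemma}
\begin{proof}
It suffices to consider a sequence of classes, and we may pass to subsequences. Constants may depend on $A$ and $b$. Pick $K_0\in\cF$ and put $g=g_{K_0}$. By Lemma~\ref{lemma:geometry}, $\|g\|_\infty\to0$. We may assume that $ng$ converges to some $G$, weakly in $H^1(S^m)$ and strongly in $L^2$.

A star-shaped set whose radial function $1+g$ is uniformly close to $1$ has volume
\begin{equation}\label{eq:volume}
\kappa_d+\int g+\Big(\frac m2+o(1)\Big)\int g^2.
\end{equation}
Hence $\int g=O(n^{-2})$. The diameter bound gives $g(u)+g(-u)\le0$, so
\begin{equation}\label{eq:odd}
\int|g(u)+g(-u)|\,du\lesssim n^{-2}.
\end{equation}
In particular, $G$ is odd. We fix a large number $M$, and then an integer $J$ that is large in terms of $M$.

\textit{Step 1: a scale on which $K_0$ is nearly affine.}
Take cells of side $J^{J^2+1}$. On each of them, let $\varphi_K(x)=n^2g_K(u(x))$ and $\psi_K(x)=n^2g_K(-u(x))$. We drop the index for $K=K_0$. With norms taken over all cells together, $\|\nabla\varphi\|_2^2\lesssim n^m$, and $\|\varphi+\psi\|_1\lesssim n^m$ by \eqref{eq:odd}.

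Let $p_j$ be obtained by averaging $\nabla\varphi$ over the subcubes of side $J^j$. The differences $p_j-p_{j+1}$ are orthogonal, so $\|p_j-p_{j+1}\|_2^2\lesssim n^m/J^2$ for some $1\le j\le J^2$. Put $R=J^{j+1}$ and $p=p_{j+1}$. Note that $R\ge J^2$, and that $R$ takes only finitely many values.

On each cube of side $R$, let $L$ be the affine function with gradient $p$ and the same mean as $\varphi$. Then $w=\varphi-L$ satisfies the two-scale Poincar\'e inequality (compare \cite{AKM})
\[\|w\|_2\lesssim R\|p_j-p\|_2+(R/J)\|\nabla\varphi\|_2.\]
To see this, solve $-\Delta\chi=w$ on the cube with Neumann conditions. Cosine series give $\|\nabla\chi\|_2\lesssim R\|w\|_2$ and $\|\nabla^2\chi\|_2\lesssim\|w\|_2$. Now split $\nabla\chi$ in the identity $\|w\|_2^2=\int\nabla w\cdot\nabla\chi$ into its averages on scale $R/J$ and a remainder.

It follows that $\|\varphi-L\|_1+\|\psi+L\|_1\lesssim(R/J)n^m$. Call a cube $Q$ of side $R$ \textit{good} if
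\begin{equation}\label{eq:good}
\|p\|\le M\quad\text{and}\quad\int_Q\big(|\varphi-L|+|\psi+L|\big)\le MR^{m+1}/J.
\end{equation}
By Markov's inequality, the other cubes have total volume $O(n^m/M)$.

\textit{Step 2: truncation in a good cube.}
Identify a good cube with $Q=Q_R$. We measure upper heights from $L$ and lower heights from $-L-\|p\|^2$; these changes of coordinates preserve volume. For $K\in\cF$, the boundary is then given by
\[\tilde\varphi_K=\varphi_K-L,\qquad\tilde\psi_K=\psi_K+L+\|p\|^2.\]
By \eqref{eq:conflict}, for $x,y\in Q$,
\begin{equation}\label{eq:shear}
\tilde\varphi_K(x)+\tilde\psi_K(y)\le\tfrac14\|x-y-2p\|^2+o(1),\qquad\tilde\varphi_K(x)+\tilde\psi_K(x)\le M^2.
\end{equation}
For a family of pairs of functions on $Q$, count the upper points below the first function and the lower points below the second. Define the \textit{excess} of the family as $\br{\text{maximal count}}$ minus the corresponding quantity for the single pair $(0,0)$. Let $e$ be the excess of the family of all $(\tilde\varphi_K,\tilde\psi_K)$, $K\in\cF$.

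Put $h(x)=M^{-2}(s(x)-2M)_+$. Truncate $\tilde\varphi_K(x)$ and $\tilde\psi_K(x)$ to the interval $[-h(x),h(x)]$, and extend them by zero outside $Q$. Call the results $\varphi_K^*,\psi_K^*$, and let $e^*$ be the excess of this family.

If neither $\tilde\varphi_K(x)$ nor $\tilde\psi_K(y)$ is raised by the truncation, their sum does not increase. If one of them is raised, or if $x$ or $y$ is outside $Q$, the new sum is at most $|h(x)-h(y)|\le M^{-2}\|x-y\|$. Since $M^{-2}z\le z^2/4+M^{-4}$, in both cases
\[\varphi^*_K(x)+\psi^*_K(y)\le\tfrac14\|x-y-2p\|^2+3/M\qquad(x,y\in\R^m).\]

Add independent lower points, of the same intensity, at heights in $[-R^2,0]$ over $(Q-2p)\setminus Q$. By additivity, this does not change the excess. Then decrease all heights by $3/M$, and translate the lower points by $2p$. The counted points are now conflict-free. They also lie below the graph of $s^2/4$, because $h(y)\le M^{-2}\min\{s(y),s(y+2p)\}$. The counted points outside $T_R$ do not depend on $K$. Therefore \eqref{eq:alpha} gives
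\begin{equation}\label{eq:estar}
e^*\le F_{q_*}(R)+6R^m/M+o(1).
\end{equation}

\textit{Step 3: the cost of truncation.}
Let $S=\{x\in Q:\max\{|\tilde\varphi(x)|,|\tilde\psi(x)|\}+b>h(x)\}$. This set is deterministic. Outside $S$, the truncation changes no member of the family. Over $S$, all members are within $b$ of the pair belonging to $K_0$, both before and after truncation. Over $S$, we replace the first family by its upper envelope and the second by its lower envelope. Monotonicity and additivity give
\[e-e^*\le\int_S(\tilde\varphi-\varphi^*+\tilde\psi-\psi^*)+4b\Vol(S)+o(1).\]
The term $o(1)$ accounts for the factor $1+o(1)$ in the intensity, by \eqref{eq:good}.

At a fixed $x$, the map that sends a number to its difference from its truncation is odd, nondecreasing and $1$-Lipschitz. So the integrand is at most $(\tilde\varphi+\tilde\psi)_+\le M^2$, by \eqref{eq:shear}.

Where $s(x)\ge R/\sqrt J$, we have $h(x)-b-M^2\ge R/(2M^2\sqrt J)$ for large $J$. Thus \eqref{eq:good} and Markov's inequality show that $\Vol(S)\lesssim M^3R^m/\sqrt J$. For $J$ large enough, we conclude from \eqref{eq:estar} that
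\begin{equation}\label{eq:e}
e\le(\gamma_d(q_*)+7/M)R^m+o(1).
\end{equation}

\textit{Step 4: summation.}
Define a star-shaped set $\bar K$ with radial function $1+\bar g$ as follows. Over good cubes, its upper and lower heights are $L$ and $-L-\|p\|^2$. In all other directions, $\bar g=g$. In these other directions, bound the radial function of every $K\in\cF$ by $1+g+b/n^2$. Counts in disjoint cones are independent, so \eqref{eq:e} yields
\[\br{Z_\cF}\le\lambda\Vol(\bar K)+(\gamma_d(q_*)+C/M+o(1))v.\]

We have $\|\bar g\|_\infty\to0$. Also $n\bar g\to G$ in $L^2$, by Step 1 and because $G$ is odd. The sum $n^2(\bar g(u)+\bar g(-u))$ equals $-\|p\|^2$ over good cubes and is nonpositive elsewhere. By \eqref{eq:volume},
\begin{equation}\label{eq:Kbar}
\frac{\lambda(\Vol(\bar K)-\kappa_d)}{n^m}\le-\frac{R^m}{n^m}\sum_{Q\text{ good}}\|p\|^2+\frac m2\int_{S^m}G^2+o(1).
\end{equation}

Let $U$ be a continuous tangent vector field on $S^m$. Use $\|p\|^2\ge2p\cdot U-\|U\|^2$ on good cubes, the Cauchy--Schwarz inequality on the rest of the hemisphere, and the weak convergence of $n\nabla g$. This gives
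\[\liminf_{t\to\infty}\frac{R^m}{n^m}\sum_{Q\text{ good}}\|p\|^2\ge\int_{\text{hemisphere}}\big(2\nabla G\cdot U-\|U\|^2\big)-\frac{C_U}{\sqrt M}.\]
Choose $U$ close to $\nabla G$ in $L^2$, and then $M$ large. The right-hand side becomes arbitrarily close to $\frac12\int_{S^m}\|\nabla G\|^2$. Since $G$ has mean zero, the Poincar\'e inequality on the sphere gives $\int\|\nabla G\|^2\ge m\int G^2$. So the upper limit of \eqref{eq:Kbar} is below any prescribed positive number, and the lemma follows.
\end{proof}

\section{Proof in the sparse and logarithmic regimes}\label{sec:sparse}

In this section, $q=e^{-\theta}\to q_*<1$ and $\lambda\kappa_d=k$. In case i), $\theta\sim\ln(\ln(t)/\rho_t)$. Hence, in both cases, $\Gamma_t\sim(1-q)\gamma_d(q_*)v/\theta$. By Lemma~\ref{lemma:scan}, $N^\cC=k+o(v/\theta)+O(1)$ whp, so it remains to locate $N^\cV$.

\subsection{Proof of the lower bound}

Fix $R$ and take $Z$ from \eqref{eq:Z}. By \eqref{eq:alpha} and additivity,
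\[\br Z=k+\big(F_{q_*}(R)/R^m+o(1)\big)v.\]
Consider the probability measure with density proportional to $q^{-Z}$. Under it, $\xi(B_0)$ is Poisson with mean $k-O(n^m)$ and is independent of the $\alpha_i$. The configuration over each cell has a bounded density with respect to a Poisson process of intensity $\lambda$. So $\sum\alpha_i=O(n^m)$ with probability at least $1/2$.

Recall that $k\approx n^{m+2}$. By Stirling's formula, $Z$ takes any given integer value $j=k+O(n^m)$ with tilted probability at least $\exp(-Cn^{m-2}-C\ln n)=e^{-o(v)}$. Undoing the tilt, we obtain
\begin{equation}\label{eq:point}
\PP(Z=j)\ge q^j\exp\Big((1-q)\big[k+(F_{q_*}(R)/R^m-o(1))v\big]\Big).
\end{equation}
Now $q^ke^{(1-q)k}=r^d$. For
\[j=\Big\lfloor k+(1-\eps)\frac{(1-q)v}{\theta}\cdot\frac{F_{q_*}(R)}{R^m}\Big\rfloor,\]
it follows that $r^{-d}\PP(Z=j)\to\infty$. The window contains $\Theta(r^{-d})$ disjoint translates of $2B^d$, and hence $N^\cV\ge j$ whp.

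\subsection{Proof of the upper bound}

A $1$-thin class $\cF\subset\cK_A$ lies in a single set of volume at most $\kappa_d-(A-C)/n^2$. Therefore, in all four cases,
\begin{equation}\label{eq:trivial}
\br{Z_\cF}\le\lambda\kappa_d-(A-C)n^m.
\end{equation}
Take a large constant $A_0$. By \eqref{eq:union} and Lemma~\ref{lemma:geometry}b), the bodies in $\bigcup_{A\ge A_0}\cK_A$ contribute at most $k$ to $\br{Z_\cK}$. Cover each of the other $\cK_A$ by $\exp(Cb^{-m/2}n^m)$ classes that are $b$-thin. Apply Lemma~\ref{lemma:thin} and \eqref{eq:union}, and let $b\to\infty$ after $t\to\infty$. This yields
\begin{equation}\label{eq:annealed}
\br{Z_\cK}\le k+(\gamma_d(q_*)+o(1))v.
\end{equation}
Markov's inequality and a union bound over the grid points give
\[\PP(N^\cV\ge k+y)\lesssim\lambda^d\exp\big((1-q)(\gamma_d(q_*)+o(1))v-\theta y\big).\]

If we use \eqref{eq:trivial} in place of Lemma~\ref{lemma:thin}, we get the same bound with a finite constant in place of $\gamma_d(q_*)$. Comparison with the lower bound shows that $\gamma_d(q_*)<\infty$. Taking $y=(1+\eps)\Gamma_t$ completes the proof of i) and ii). \hfill$\qed$

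The argument also gives the constant $c_d(0)$ a purely geometric meaning.

\begin{corollary*}
Let $V_k$ be the volume of the set of $(x_2,\ldots,x_k)\in(\R^d)^{k-1}$ for which $\{0,x_2,\ldots,x_k\}$ has diameter at most $2$. As $k\to\infty$,
\[V_k=\kappa_d^k\exp\big((c_d(0)+o(1))k^{(d-1)/(d+1)}\big).\]
\end{corollary*}
\begin{proof}
The proofs of \eqref{eq:point} and \eqref{eq:annealed} apply to $\lambda=k/\kappa_d$ and any sequence $q\to0$. So we may first let $q\to0$ with $k$ fixed. Then $q^{-k}\PP(Z_\cK\ge k)$ tends to $\lambda^k/k!$ times the volume of the $k$-tuples that lie in some member of $\cK$. This volume is at least $c\lambda^{-d}V_k$. Similarly, the limit of $q^{-k}\PP(Z=k)$ is at most $\Vol(2B^d)V_k\lambda^k/k!$. Now use \eqref{eq:annealed} with Markov's inequality, \eqref{eq:point} with $j=k$, and Stirling's formula.
\end{proof}

\section{The dense regime}\label{sec:dense}

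From now on, $q=1$, $\lambda\kappa_d=\mu$ and $\theta\to0$. The quantity $\Gamma_t$ is asymptotic to
\[\Gamma=\gamma_d(1)\,v\quad\text{for }d\ge3,\qquad\Gamma=2^{1/3}a_*\,v\ln\min\{1/\theta,n\}\quad\text{for }d=2.\]
For $d=2$, this uses $\ln r^{-2}\sim\ln t$ when $\rho_t\le(\ln t)^4$. For larger $\rho_t$, both minima are given by their second terms.

\subsection{Tools for the planar case}

Consider a unit intensity Poisson process on a strip $I\times\R$ with $|I|\ge1$. For a function $f$ on $I$, let $X(f)$ be the signed number of points between the graphs of $0$ and $f$, minus $\int f$.

First, suppose that a family of pairs $(f,f^\circ)$ is covered by $e^{C|I|}$ balls of radius $C$ in the supremum norm, and that $\|f-f^\circ\|_1\le\sigma|I|$ throughout, where $\sigma\ge1$. Then
\begin{equation}\label{eq:compare}
\EE\sup|X(f)-X(f^\circ)|\lesssim\sqrt\sigma\,|I|.
\end{equation}
This follows by applying \eqref{eq:max} to the centres of the balls and to the bands of bounded height around them.

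Second, a two-sided compensated Poisson process $P$ can be coupled with a two-sided Brownian motion $W$ so that
\begin{equation}\label{eq:KMT}
|P(y)-W(y)|\le\zeta\ln(2+|y|)\quad\text{for all }y,\qquad\EE\zeta^2<\infty.
\end{equation}
This is the Koml\'os--Major--Tusn\'ady approximation in the form given in \cite{Kurtz}.

Third, by Brownian scaling, for $w,\omega>0$ and $y_0=y_N=0$,
\begin{equation}\label{eq:scaling}
\max_y\Big\{\sqrt{2w}\sum_iW_i(y_i)-\frac\omega w\sum_i(y_i-y_{i-1})^2\Big\}\overset{d}{=}(2/\omega)^{1/3}\,wM_N.
\end{equation}

Finally, \eqref{eq:OPW} implies $\EE M_N\sim a_*N\ln N$. Indeed, on the set where $\sum(y_i-y_{i-1})^2\le AN$, the field $\sum W_i(y_i)$ has variance $O(\sqrt AN^2)$. By Dudley's entropy bound, its expected supremum there is $O(A^{1/4}N\ln N)$. Gaussian concentration shows that the dyadic values $A>C(\ln N)^{4/3}$ are negligible, and then that $\EE|M_N-\EE M_N|=O(N(\ln N)^{1/3})$.

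\subsection{Proof of the lower bound}

We use the construction of Section~\ref{sec:construction}. Write \eqref{eq:Z} as $Z=\xi(B^d)+\sum Y_i$, where $Y_i\ge0$ is $\alpha_i$ minus the number of points of $B^d$ in the two copies over the $i$-th cell. The $Y_i$ are independent under $\PP_\theta$.

For $d\ge3$, fix $R$ and put $\Gamma'=vF_1(R)/R^m$. Since $\theta\to0$, the law of $Y_i$ under $\PP_\theta$ converges, uniformly in $i$, to a law with mean $F_1(R)$.

For $d=2$, put $\Gamma'=\Gamma$, $R=\min\{1/\theta,n\}^{1-\eps}$ and $h_0=R\ln R$. We claim that
\begin{equation}\label{eq:planarcell}
\PP_\theta\big(Y_i\ge(1-C\eps)2^{1/3}a_*R\ln R\big)\to1.
\end{equation}
The two copies have area $O(Rh_0)$, and the intensity in them is $1+O(\theta+h_0/n^2)$. Since $Rh_0(\theta+h_0/n^2)^2\to0$, we may replace the intensity by $1$ at a cost of $o(1)$ in total variation. Let $X^+$ and $X^-$ be the functionals $X$ of the upper and lower processes.

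Divide $[\eps R,(1-\eps)R]$ into $N$ columns of width $w\approx\sqrt{\ln R}$, with $N$ a power of two. In column $j$, the constant functions $y$ and $-y$ together contribute $P_j(wy)+P_j'(-wy)$ to $X^+$ and $X^-$. Here all $P_j,P_j'$ are independent compensated Poisson processes. Couple this sum with $\sqrt{2w}\,W_j(y)$ by \eqref{eq:KMT}.

Take a maximiser in \eqref{eq:scaling} for $\omega=1/(1-\eps)$. Let $f$ be its piecewise linear interpolation and $\bar f$ its piecewise constant one, both extended by zero. By \eqref{eq:OPW}, the maximum is whp at least $(1-C\eps)2^{1/3}a_*R\ln R$. The maximum is nonnegative, so $\frac\omega2\int f'^2$ is at most the maximum for $\omega/2$. Thus whp $\int f'^2\lesssim R\ln R$, and $\|f\|_\infty\lesssim R\sqrt{\ln R}$.

Define $\psi(y)=\inf_x\big((x-y)^2/(4\omega)-f(x)\big)$, so that $-\|f\|_\infty\le\psi\le-f$. By \eqref{eq:conflict}, the upper points below $f$ and the lower points below $\psi$ form a clique. Both graphs lie within the copies. If the infimum is attained at $x$, then $-\psi(y)-f(y)$ is the integral of $\pm f'(z)-|z-y|/(2\omega)$ over the $z$ between $y$ and $x$, where the sign is that of $z-y$. Integrating over $y$ gives
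\[\int(-\psi-f)\le\int\!\!\int_0^\infty\Big(|f'(z)|-\frac{h}{2\omega}\Big)_+dh\,dz=\omega\int f'^2.\]

Consequently, $\|f-\bar f\|_1+\|\psi+\bar f\|_1\lesssim R\ln R$. Rounding the nodal values shows that all possible $f$ with $\int f'^2\lesssim R\ln R$ are covered by $e^{CR}$ balls of radius $1$. So \eqref{eq:compare} applies, and whp
\[Y_i\ge X^+(f)+X^-(\psi)+\int(f+\psi)\ge X^+(\bar f)+X^-(-\bar f)-\omega\int f'^2-o(R\ln R).\]
The total coupling error from \eqref{eq:KMT} is of order $(R/w)\ln R=o(R\ln R)$ in probability. This proves \eqref{eq:planarcell}.

In every dimension there are at least $n^c$ cells. Hoeffding's inequality for suitable truncations of the $Y_i$ now gives
\begin{equation}\label{eq:lowertail}
\PP_\theta\Big(\sum Y_i\le(1-C\eps)\Gamma'\Big)\le\exp(-n^c).
\end{equation}

It remains to apply this at the best ball. By Lemmas~\ref{lemma:boundary} and \ref{lemma:scan}, whp there is an interior grid point $z$ with
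\[\xi(z+B^d)+S_z\ge N^\cC\ge k-\theta^{-1}\ln\ell-1.\]
Here $S_z$ counts the points at distance between $1$ and $1+1/\lambda$ from $z$. It is Poisson with bounded mean, also after tilting. If $N^\cV-N^\cC\le(1-2C\eps)\Gamma'$, then the construction around $z$ has $\sum Y_i\le S_z+(1-2C\eps)\Gamma'$. By \eqref{eq:tilt}, the expected number of grid points with both properties is
\[\lesssim\lambda^d\ell\;\EE_\theta\Big[e^{\theta S_0};\ \sum Y_i\le S_0+(1-2C\eps)\Gamma'\Big].\]
This tends to zero by \eqref{eq:lowertail} and the Cauchy--Schwarz inequality. Hence $N^\cV-N^\cC\ge(1-2C\eps)\Gamma'$ whp.

\subsection{Proof of the upper bound}

We first bound expected maxima. For $d\ge3$, we assume for the moment that $\gamma_d(1)<\infty$. This is justified at the end of the section.

\begin{lemma}\label{lemma:mean}
Let $\eps>0$. If $d=2$, let $R=o(n)$ satisfy $\ln R\sim\ln\min\{1/\theta,n\}$. There is $c>0$ such that, for large $t$, every $\cK_A$ is covered by $N_A$ classes $\cF\subset\cK_A$ with
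\[\EE Z_\cF\le\mu+(1+\eps)\Gamma-cAn^m.\]
Here $N_A=1$ for $d\ge3$, and $\ln N_A\lesssim(n/R)\ln(RA)$ for $d=2$.
\end{lemma}

\begin{proof}[Proof for $d\ge3$]
Fix $b\ge1$. Take the covers of Lemma~\ref{lemma:geometry}c) for $h_j=2^j\sqrt b\le n$, $j\ge0$, followed by the trivial cover. By taking intersections, we make them nested and make the finest classes $b$-thin. The entropy bounds change only by a constant factor.

Choose a representative in each class, and telescope along the representatives. Use \eqref{eq:max} for the centred increments between representatives, and Lemma~\ref{lemma:conc} within the finest classes. Level $j$ contributes at most a constant times
\[\big(h_j\sqrt A\,n^m\cdot h_j^{-m}n^m\big)^{1/2}=A^{1/4}h_j^{(1-m)/2}n^m.\]
Since $m\ge2$, these terms are summable. Uniformly in $A$, we obtain
\begin{equation}\label{eq:chain}
\EE Z_{\cK_A}\le\sup_{\cF\subset\cK_A\ b\text{-thin}}\EE Z_\cF+CA^{1/4}b^{-1/4}n^m.
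\end{equation}
For $A$ above a constant $A_0$, take $b=1$ and use \eqref{eq:trivial} to get $\EE Z_{\cK_A}\le\mu-An^m/2$. For $A\le A_0$, take $b$ large and use Lemma~\ref{lemma:thin}.
\end{proof}

\begin{proof}[Proof for $d=2$]
Give the point at angle $x/n$ and radius $(1+2a/n^2)^{1/2}$ the coordinates $(x,a)$. Then $\xi$ has intensity $1$, and we extend it to the strip $[0,2\pi n)\times\R$. For $K\in\cK_A$ and $g=g_K$,
\[\xi(K)-\xi(B^2)=X(\phi)-\lambda\delta(K),\qquad\phi=n^2(g+g^2/2).\]

Write the support function of $K$ as $1+f(x)/n^2$. Constant width means that $f(x+\pi n)=-f(x)$. With $L^2$-norms taken over $[0,\pi n]$, the formula for the area in terms of the support function gives
\[\lambda\delta(K)=\|f'\|_2^2-n^{-2}\|f\|_2^2.\]
The first harmonic of $f$ is determined by the Steiner point, and contributes $O(1)$ to either term. All other harmonics have order at least $3$. Hence $\|f'\|_2^2\lesssim An$. Also, $f\ge n^2g$ and $\int_0^{2\pi n}f=0$. Together with \eqref{eq:volume}, which is exact for $d=2$, and Lemma~\ref{lemma:geometry}a), this gives $\|\phi-f\|_1\lesssim An$.

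Change $R$ by a factor $1+o(1)$ so that $[0,\pi n]$ splits into intervals of length $R$. Write $f=f_1+f_2$, where $f_1$ interpolates $f$ linearly between their endpoints. Then
\[\|f'\|_2^2=\|f_1'\|_2^2+\|f_2'\|_2^2,\qquad n^{-1}\|f\|_2\le\tfrac13\|f_1'\|_2+\tfrac Rn\|f_2'\|_2+O(1).\]
For the second bound, project $f_1$ and $f_2$ onto the harmonics of order at least $3$. It follows that $\lambda\delta(K)\ge(1-o(1))\|f_2'\|_2^2-O(1)$. Since also $\lambda\delta(K)\ge(A-1)n$,
\begin{equation}\label{eq:energy}
\lambda\delta(K)\ge(1-\eps)\|f_2'\|_2^2+\tfrac\eps2(A-1)n-O(1).
\end{equation}

Let $f_0$ be obtained from $f_1$ by rounding its nodal values to integers, keeping it antiperiodic. We form one class for each possible $f_0$. This function is determined by its $\pi n/R$ increments, whose absolute values sum to $O(\sqrt An)$. That gives the bound on $N_A$.

Fix a class. Divide each interval into $N$ columns of width $w\approx\sqrt{\ln R}$, with $N$ a power of two. On each column, let $\bar f_2$ be the value of $f_2$ at the left endpoint. Then $\|\phi-f_0-\bar f_2\|_1\lesssim(A+w\sqrt A)n$. By Lemma~\ref{lemma:geometry}b) and \eqref{eq:compare},
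\begin{equation}\label{eq:err1}
\EE\sup_K|X(\phi)-X(f_0+\bar f_2)|\lesssim(\sqrt A+\sqrt w\,A^{1/4})n.
\end{equation}

The function $f_0$ is deterministic, so $\EE X(f_0)=0$. Pairing antipodal columns gives
\[X(f_0+\bar f_2)-X(f_0)=\sum_i\big(P_i(wy_i)+P_i'(-wy_i)\big),\qquad y_i=f_2(iw),\]
with independent compensated Poisson processes $P_i,P_i'$. Replace the $i$-th summand by $\sqrt{2w}\,W_i(y_i)$, using \eqref{eq:KMT}. The average of the $|y_i|$ is $O(R\sqrt A)$. By the Cauchy--Schwarz and Jensen inequalities, the expected supremum of the total error is
\begin{equation}\label{eq:err2}
\lesssim(n/w)\ln(RA).
\end{equation}

Finally, $\|f_2'\|_2^2\ge\sum(y_i-y_{i-1})^2/w$, and $y_i=0$ at the ends of each interval. By \eqref{eq:scaling} with $\omega=1-\eps$,
\[\EE\sup_K\Big(\sqrt{2w}\sum_iW_i(y_i)-(1-\eps)\|f_2'\|_2^2\Big)\le\frac{\pi n}{R}\Big(\frac2{1-\eps}\Big)^{1/3}w\,\EE M_N\sim(1-\eps)^{-1/3}\Gamma.\]
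The errors \eqref{eq:err1} and \eqref{eq:err2} are together at most $\eps An/4+o(\Gamma)$, uniformly in $A$. With \eqref{eq:energy}, this proves the lemma for small $\eps$, which suffices.
\end{proof}

We now show that $N^\cV-N^\cC\le(1+3\eps)\Gamma$ whp. Put $y=(1+2\eps)\Gamma$, and let
\[\theta_0=n^{-3/2}\quad\text{for }d\ge3,\qquad\theta_0=n^{-1}(\ln n)^{1/4}\quad\text{for }d=2.\]

\textit{The case $\theta\ge\theta_0$.}
Here $\ln n=o(\theta\Gamma)$, so $N^\cC\ge k-o(\Gamma)$ whp by Lemma~\ref{lemma:scan}. For $d=2$, choose $R=\theta^{-1}\ln\ln(1/\theta)$. Then $R=o(n)$ and $\ln N_A=o(\theta(\Gamma+An))$. Apply \eqref{eq:subPoisson} to every class of Lemma~\ref{lemma:mean} at every grid point. Since $\exp((e^\theta-1)\mu-\theta k)=r^d$, we get
\[\PP(N^\cV\ge k+y)\lesssim\lambda^d\sum_AN_A\exp\big(-\theta[(\eps-o(1))\Gamma+cAn^m]\big)\to0.\]

\textit{The case $\theta<\theta_0$.}
Now the fluctuations of $N^\cC$ may exceed $\Gamma$, so we compare the two maxima directly. For $d=2$, choose $R=n/\ln\ln n$. Let
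\[\Delta_z=\max_{K\in\cK}\xi(z+K)-\xi(z+B^d).\]
Suppose that $N^\cV-N^\cC\ge y$, and that the events of Lemmas~\ref{lemma:boundary} and \ref{lemma:scan} hold. Then some interior grid point $z$ satisfies $\Delta_z\ge y$ and $\xi(z+B^d)+\Delta_z\ge k-\theta^{-1}\ln\ell-1$. By \eqref{eq:tilt}, the probability of this is
\begin{equation}\label{eq:last}
\lesssim\lambda^d\ell\;\EE_\theta[e^{\theta\Delta_0};\Delta_0\ge y]\le\lambda^d\ell\;\EE[e^{\theta\Delta_0};\Delta_0\ge y].
\end{equation}
The last inequality holds because adding points inside $B^d$ cannot increase $\Delta_0$.

Let $x\ge y$, and let $\cF\subset\cK_A$ be a class from Lemma~\ref{lemma:mean}. The value $x$ exceeds the mean of $Z_\cF-\xi(B^d)$ by at least $c(x+An^m)$. Apply Lemma~\ref{lemma:conc} with $K_0=B^d$ and $V=C\sqrt A\,n^{m+1}$, and sum over the classes. Since $(x+An^m)^2/V\gtrsim n^{-1}x\sqrt{x/n^m}$, we obtain
\[\PP(\Delta_0\ge x)\le\exp(C\ln n\ln\ln n-\vartheta x),\qquad\vartheta=cn^{-1}\sqrt{\Gamma/n^m}.\]
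In every dimension, $\theta_0=o(\vartheta)$ and $\vartheta\Gamma\gtrsim(\ln n)^{3/2}$. Summing over the integers $x\ge y$ shows that \eqref{eq:last} tends to zero.

It remains to check that $\gamma_d(1)<\infty$ for $d\ge3$. By \eqref{eq:chain} with $b=1$ and by \eqref{eq:trivial}, Lemma~\ref{lemma:mean} holds with $Cn^m$ in place of $\Gamma$, without any assumption on $\gamma_d(1)$. The argument above then gives $N^\cV-N^\cC\le C'n^m$ whp. By the lower bound, $F_1(R)/R^m$ is bounded in $R$. This completes the proof of iii) and iv), and hence of both theorems. \hfill$\qed$

\end{document}
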